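\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb R}\def\T{\mathbb T}\def\p{\mathbb P}
\def\P{{\bf P}}\def\E{{\bf E}}\def\ee{\mathrm e}\def\ii{\mathrm i}
\def\d{\,\mathrm d}
\def\sP{\mathsf P}\def\sQ{\mathsf Q}\def\sK{\mathsf K}\def\sD{\mathsf D}
\def\Re{\mathop{\rm Re}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large\bf Limit laws for the maximal displacement}
\medskip
\centerline{\Large\bf of slow biased random walks on trees}
\bigskip\bigskip

{\leftskip=1.5cm\rightskip=1.5cm\small
\noindent{\slshape\bfseries Summary.} Let $M_n$ be the largest generation reached in $n$ steps by a randomly biased walk on a Galton--Watson tree in the slow regime. Faraud, Hu and Shi proved that $aM_n^{1/3}\sim\log n$ almost surely, for an explicit constant $a$. Under the same assumptions, we show that in the null recurrent case $aM_n^{1/3}-\log n+\log\log n$ converges in law to a Gumbel variable which does not depend on the environment, and we determine the almost sure second-order fluctuations. In the positive recurrent case, $aM_n^{1/3}-\log n$ is tight, and it converges in law if the biases are non-arithmetic. The main step is an exact asymptotic formula for the effective conductance between the root and generation $n$.\par}
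\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{Slow random walks on Galton--Watson trees}

Each vertex $v$ of a Galton--Watson tree $\T$ with root $\varnothing$ carries positive weights $A_1(v),\dots,A_{N(v)}(v)$, one for each of its children. These vectors are independent copies of $(A_1,\dots,A_N)$, and they form the environment $\omega$. Given $\omega$, the walk $(X_n)$ starts at $\varnothing$ and moves from $v$ to its parent or to its $i$-th child with probabilities proportional to $1$ and $A_i(v)$. The root is given an extra parent, from which the walk returns at once. We denote by $\P$, $P_\omega$ and $\p$ the law of the environment, the quenched law and the annealed law; a star means conditioning on the survival of $\T$.

Put $\psi(t):=\log\E\sum_{i\le N}A_i^t$. Throughout the paper we assume that, for some $\delta_0>0$,
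\begin{equation}\label{H1}
\psi(0)>0,\qquad \psi<\infty\hbox{ on }(-\delta_0,1+\delta_0),\qquad \E(N^{1+\delta_0})<\infty,
\end{equation}
and that
\begin{equation}\label{H2}
\psi(\theta)=\psi'(\theta)=0\qquad\hbox{for some }\theta\in(0,1].
\end{equation}
This is the slow regime. The walk is recurrent (Lyons and Pemantle \cite{LP}, Faraud \cite{F}): null recurrent if $\theta=1$, and positive recurrent if $\theta<1$. Let
$$
M_n:=\max_{j\le n}|X_j|,\qquad \sigma^2:=\psi''(\theta),\qquad
k:=\begin{cases}\pi/2&\hbox{if }\theta=1,\\ \pi&\hbox{if }\theta<1,\end{cases}\qquad
a:=\Big(\frac{3k^2\sigma^2}{2\theta}\Big)^{1/3},
$$
where $|v|$ is the generation of $v$. Hu and Shi \cite{HS07} found that $M_n$ has order $(\log n)^3$. The constant was then identified:

\medskip
\noindent{\bf Theorem A (Faraud, Hu and Shi \cite{FHS}).} {\it $M_n/(\log n)^3\to a^{-3}$, $\p^*$-a.s.}
\medskip

Later work on the case $\theta=1$ has described the position $|X_n|$ and the local time at the root (Hu and Shi \cite{HS16}), as well as the range (Andreoletti and Chen \cite{AC}). As far as we know, Theorem A has remained the most precise result on $M_n$. We obtain the next term and the limit law. Below, $b$ is a deterministic constant, given by (\ref{b}), and $\mathscr G$ is a standard Gumbel variable, with distribution function $\exp(-\ee^{-t})$.

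\begin{theorem}\label{t:1}
Assume $\theta=1$. For every $t\in\R$,
$$
P_\omega\big\{aM_n^{1/3}-\log n+\log\log n\le t\big\}\to\exp\Big(-\frac{\sigma^2}{4}\,\ee^{-b-t}\Big)\qquad\hbox{in $\P^*$-probability.}
$$
In particular,
$$
M_n=\frac{8}{3\pi^2\sigma^2}\Big[(\log n)^3-3(\log n)^2\log\log n+3(\log n)^2\,\mathscr G_n\Big],
$$
where, under $\p^*$, $\mathscr G_n$ converges in law to $\mathscr G+\log(\sigma^2/4)-b$.
\end{theorem}

The environment is called {\it arithmetic} if, for some $d>0$, all the $\log A_i$ belong to $d\mathbb Z$ almost surely; $d$ then denotes the largest such number. Theorem \ref{t:1} includes this case.

\begin{theorem}\label{t:2}
Assume $\theta<1$. Under $\p^*$, the sequence $aM_n^{1/3}-\log n$ is tight. If the environment is non-arithmetic, it converges in law to
$$
\theta^{-1}(\mathscr G+\log D)-\log(2Y)-b,
$$
where $D$ and $Y$ are defined in $(\ref{DY})$ and $\mathscr G$ is independent of $(D,Y)$.
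\end{theorem}

The next result refines Theorem A in the almost sure sense.

\begin{theorem}\label{t:3}
Let $\Xi_n:=(aM_n^{1/3}-\log n)/\log\log n$. Then, $\p^*$-a.s.,
$$
\begin{array}{lll}
\liminf\Xi_n=-1,&\quad\limsup\Xi_n=0,&\quad\hbox{if }\theta=1;\\[3pt]
\liminf\Xi_n=0,&\quad 1\le\limsup\Xi_n\le1/\theta,&\quad\hbox{if }\theta<1.
\end{array}
$$
\end{theorem}

Two points are left open, both for $\theta<1$: the subsequential limits in the arithmetic case, and the exact value of $\limsup\Xi_n$.

\subsection{Branching random walks and effective conductance}

Let $V(\varnothing):=0$, and let $V$ increase by $-\log A_i(v)$ from $v$ to its $i$-th child. Then $V$ is a branching random walk, and $(X_n)$ is the walk on the electrical network in which the edge between $v$ and its parent has conductance $\ee^{-V(v)}$. Put
\begin{equation}\label{DY}
D:=\lim_{n\to\infty}\sum_{|v|=n}V(v)\,\ee^{-\theta V(v)},\qquad Y:=\sum_{v\in\T}\ee^{-V(v)}.
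\end{equation}
The sum $Y$ is finite if $\theta<1$, by positive recurrence. We use the following known facts, whose integrability conditions follow from (\ref{H1}) by H\"older's inequality. Almost surely, $\sum_{|v|=n}\ee^{-\theta V(v)}\to0$, so that $\inf_\T V>-\infty$; the limit $D$ exists, is finite, and is positive on survival (\cite{BK}, \cite{A}); and $D=\sum_{|v|=m}\ee^{-\theta V(v)}D^{(v)}$ for each $m$. Here the superscript $(v)$ refers to the subtree rooted at $v$, with potential $V-V(v)$. Finally, Theorem 2.1 of Buraczewski, Iksanov and Mallein \cite{BIM}, applied to $\theta V$, gives
\begin{equation}\label{BIM}
\E(D\,{\bf 1}_{\{D\le t\}})\sim\theta^{-1}\log t,\qquad t\to\infty.
\end{equation}

Let $C_n$ be the effective conductance between $\varnothing$ and generation $n$, and let $\omega_0:=(1+\sum_iA_i(\varnothing))^{-1}$. An excursion from the root reaches generation $n$ with probability $\varrho_n=\omega_0C_n$. Theorem A rests on the estimate $\log C_n\sim-\ell_n$, where
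$$
\ell_n:=an^{1/3}.
$$
We determine $C_n$ up to a factor $1+o(1)$.

\begin{theorem}\label{t:4}
Under $\P^*$, the sequence $\log C_n+\ell_n$ is tight. Moreover:

{\rm(i)} If $\theta=1$, then $\ee^{\ell_n+b}C_n\to D$ in probability, and $\E(C_n)\sim\frac2\pi\,\ell_n\,\ee^{-\ell_n-b}$.

{\rm(ii)} If $\theta<1$ and the environment is non-arithmetic, then for every $\lambda>0$ and every bounded measurable function $f$ of the environment,
\begin{equation}\label{stable}
\E\big[f\exp(-\lambda\ee^{\ell_n+b}C_n)\big]\to\E\big[f\exp(-\lambda^\theta D)\big].
\end{equation}
\end{theorem}

In the subdiffusive regime, where the decay is polynomial, $C_n$ was studied by Rousselin \cite{Rou}. The scale $n^{1/3}$ is that of the consistent maximal displacement of $V$, whose first order is due to \cite{FHS} and Fang and Zeitouni \cite{FZ}; see also Mallein \cite{M}. The closest relatives of Theorem \ref{t:4} concern critical branching Brownian motion with absorption. After Kesten \cite{K}, its survival probability was found up to constants by Berestycki, Berestycki and Schweinsberg \cite{BBS} and Roberts \cite{Rob}. Its exact asymptotics were predicted by Derrida and Simon \cite{DS} and proved by Maillard and Schweinsberg \cite{MS}, through a continuous-state branching limit. The term $3/4$ in (\ref{b}) already occurs in \cite{MS}.

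We argue by comparison instead, as is customary for the Fisher--KPP equation (see for example \cite{HNRR}). The Laplace transform of $C_n$ obeys a monotone recursion, and we enclose it between two explicit barriers. As in the picture of \cite{DS}, each barrier is a sine wave on an interval of length about $\ell_n$, joined to a travelling front at the right end. The left end is governed by the series law for conductances. It is absorbing if $\theta<1$ and reflecting if $\theta=1$, which accounts for the two values of $k$. A bounded shift of $n$ changes $\ell_n$ by $o(1)$, so the initial condition is forgotten, and the barriers determine the constant $b$.

The paper is arranged as follows.

$\bullet$ Section \ref{s:2}: the recursion, and estimates for its linear part.

$\bullet$ Section \ref{s:3}: Theorem \ref{t:4}. [This is the main step.]

$\bullet$ Section \ref{s:4}: Theorems \ref{t:1} and \ref{t:2}.

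$\bullet$ Section \ref{s:5}: Theorem \ref{t:3}.

\noindent Three lemmas are proved in the Appendix. We write $x^+:=\max\{x,0\}$, and $\mathscr F_m$ for the $\sigma$-field of the first $m$ generations. Positive constants $c$ and $C$ may change from one occurrence to the next. A formula containing $\pm$ stands for two formulas, one for each choice of sign.

\section{Estimates for a one-dimensional chain}\label{s:2}

Let $v_1,\dots,v_{|v|}=v$ be the ancestral line of $v$. The many-to-one formula
\begin{equation}\label{mto}
\E\sum_{|v|=j}\ee^{-\theta V(v)}f(V(v_1),\dots,V(v_j))=\E f(S_1,\dots,S_j)
\end{equation}
defines a centred random walk $(S_j)$, whose steps have variance $\sigma^2$ and exponential tails. Put $m_3:=\E(S_1^3)$.

The series and parallel laws give $C_{n+1}=\sum_{|v|=1}\ee^{-V(v)}C_n^{(v)}/(1+C_n^{(v)})$, with $C_0=\infty$. Let $\Gamma_x$ be the sum of a Poisson$(\ee^x)$ number of independent standard exponential variables, so that $\E\,\ee^{-t\Gamma_x}=\exp(-\ee^xt/(1+t))$. [This is the kernel of the local times of the walk in continuous time; compare \cite{AdR}.] Then $u_n(x):=1-\E\exp(-\ee^xC_n)$ satisfies
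\begin{equation}\label{rec}
u_0=1,\qquad u_{n+1}=\Phi\sK_0u_n,
\end{equation}
where
$$
\sK_0u(x):=\E[u(\log\Gamma_x);\,\Gamma_x>0],\qquad \Phi u(x):=1-\E\prod_{|v|=1}\big(1-u(x-V(v))\big).
$$
Both maps preserve the order on $[0,1]$-valued functions. After division by $\ee^{\theta x}$, the linear part of (\ref{rec}) is $\sQ:=\sP\sK$, where
$$
\sP g(x):=\E g(x-S_1),\qquad \sK g(x):=\ee^{-\theta x}\,\E[\Gamma_x^\theta\, g(\log\Gamma_x);\,\Gamma_x>0].
$$
Since $\E\Gamma_x=\ee^x$, the kernel $\sQ$ is Markov if $\theta=1$ and sub-Markov if $\theta<1$. The difference between $\sQ$ and the free walk is measured by
$$
\sD[f](x):=\sQ\big[z\mapsto f(z^+)\big](x)-(\sP f)(x^+).
$$
We write $\sD[z]$ and $\sD[z^2]$ when $f(z)=z$ and $f(z)=z^2$. Note that $\sD[1]=0$ if $\theta=1$.

\begin{lemma}\label{l:basic}
There is $\delta\in(0,\theta/4)$ with $\E\,\ee^{2\delta|S_1|}<\infty$ such that the following holds. Let $\gamma:=\delta/2$, $L\in\R$ and $y:=L-x$, and let $u,\widetilde u$ be $[0,1]$-valued functions of $x$.

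{\rm(i)} $|\Phi u-\Phi\widetilde u|\le\ee^{-\theta y}\,\sP[\ee^{\theta y}|u-\widetilde u|]$.

{\rm(ii)} Suppose $g:=\ee^{\theta y}u\le c_0(1+y^+)$. Then $\sP g-\ee^{\theta y}\Phi u$ and $\sQ g-\ee^{\theta y}\Phi\sK_0u$ are non-negative. For $y\ge0$ they are at most $C\ee^{-\delta y}$, where $C$ depends on $c_0$ but not on $L$ or $u$.

{\rm(iii)} Let $f$ be locally Lipschitz, with $|f(z)|+|f'(z)|\le(1+|z|)^3$. Then $\sP|\sK f-f|(x)\le C\ee^{-\delta x}$ for $x\ge0$, and $|\sD[f](x)|\le C\ee^{-\delta x^+}$ for $x\in\R$. Also, $\sQ[\ee^{\gamma\,\cdot}](x)\le C\ee^{\gamma x^+}$.
\end{lemma}

\pf{Proof} Part (i) follows from $|\prod\alpha_i-\prod\beta_i|\le\sum|\alpha_i-\beta_i|$ for numbers in $[0,1]$.

For (ii), use (\ref{H1}) and H\"older's inequality to choose $\varepsilon\in(0,1)$ and $\theta'<\theta$ with $\theta'(1+\varepsilon)>\theta$ and $\E(\sum A_i^{\theta'})^{1+\varepsilon}<\infty$. We have $u\le C\ee^{-\theta'y}$ on $\R$, and by Jensen's inequality $\sK_0u$ obeys the same bound. It remains to apply $0\le\sum\alpha_i-1+\prod(1-\alpha_i)\le(\sum\alpha_i)^{1+\varepsilon}$.

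For (iii), let first $x\ge0$. The variable $t:=\ee^{-x}\Gamma_x$ has mean $1$ and variance $2\ee^{-x}$, and
$$
|t^\theta f(x+\log t)-f(x)|\le C(1+x)^3\big(|t-1|+|t-1|^2\big).
$$
Hence $|\sK f-f|(x)\le C(1+x)^3\ee^{-x/2}$. Similarly $\sK[\ee^{\gamma\,\cdot}](x)\le C\ee^{\gamma x}$. For $x\le0$, we have $\E(1+\Gamma_x^2;\,\Gamma_x>0)\le C\ee^x$, so $|\sK f|$ and $\sK[\ee^{\gamma\,\cdot}]$ are bounded there. Apply these bounds to $f$ and to $z\mapsto f(z^+)$, and integrate against the law of $S_1$.\eop

Let $\zeta(z):=\ee^{-\gamma z^+}$. Since $\ee^{\gamma z}\,\E\zeta(z\pm S_1)\to\E\,\ee^{\mp\gamma S_1}>1$ as $z\to\infty$, there is $z_0>0$ such that
\begin{equation}\label{zeta}
\E\zeta(z\pm S_1)-\zeta(z)\ge c\,\ee^{-\gamma z},\qquad z\ge z_0.
\end{equation}
Let $\mathscr E$ be the space of complex Borel functions bounded by a multiple of $\zeta$. The next two lemmas are proved in the Appendix. The first is of the type used in \cite{DL} and \cite{BIM}.

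\begin{lemma}\label{l:limit}
Let $f$ be continuous, with $|f(z)|\le C(1+|z|)$ on $\R$ and $f(z)=o(z)$ as $z\to+\infty$. Suppose $|\E f(z+S_1)-f(z)|\le C\ee^{-\gamma z}$ for $z\ge0$. Then $f-p\to0$ at $+\infty$, where $p$ is a constant in the non-arithmetic case, and a continuous $d$-periodic function otherwise. The same holds with $-S_1$ in place of $S_1$.
\end{lemma}

\begin{lemma}\label{l:poisson}
{\rm(i)} Let $\theta<1$. Then $\sum_{j\ge0}\sQ^j\zeta$ is bounded. There is a function $H\ge0$ such that $\sQ H=H$ and $H(x)-x^+$ is bounded. In the non-arithmetic case, $H(x)-x$ has a limit at $+\infty$.

{\rm(ii)} Let $\theta=1$. There is a positive linear form $\mu$ on $\mathscr E$, with $\mu(\sD[z])>0$, such that $(1-\sQ)F=f$ has a bounded solution whenever $f\in\mathscr E$ and $\mu(f)=0$.
\end{lemma}

\section{Proof of Theorem \ref{t:4}}\label{s:3}

\subsection{The two ends}

The profile of the front is
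$$
h(y):=\ee^{\theta y}\,\E\big[1-\exp(-\ee^{-\theta y}D)\big].
$$
It satisfies $0\le h\le\ee^{\theta y}$ and $0\le h'\le\theta h$. By (\ref{BIM}) and Karamata's theorem, $h(y)\sim y$ as $y\to+\infty$. The decomposition of $D$ shows that, for every $L$, the function $x\mapsto\ee^{-\theta(L-x)}h(L-x)$ is fixed by $\Phi$. By Lemma \ref{l:basic}(ii),
$$
\mathcal N(y):=\E h(y+S_1)-h(y)
$$
is non-negative, and is at most $C\ee^{-\delta y}$ for $y\ge0$. Lemma \ref{l:limit} then gives $h(y)=y+p(y)+o(1)$ at $+\infty$. Let $c_1$ be the mean value of $p$. Define also
$$
c_2:=\begin{cases}
-\mu(\sD[z^2])/(2\mu(\sD[z]))&\hbox{if }\theta=1,\\
\lim_{x\to+\infty}(H(x)-x)&\hbox{if $\theta<1$, non-arithmetic case,}\\
0&\hbox{if $\theta<1$, arithmetic case,}
\end{cases}
$$
and
\begin{equation}\label{b}
b:=\frac{3}{4\theta}-c_1-c_2+\frac{m_3}{6\sigma^2}\,{\bf 1}_{\{\theta=1\}}.
\end{equation}

We now fix an accuracy $\eta>0$. It is arbitrary, except when $\theta<1$ and the environment is arithmetic; in that case we require $\eta>\sup|p-c_1|+\sup|H(x)-x^+|$. From now on, constants may depend on $\eta$ unless we say otherwise. Choose
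$$
p_\eta(y)=c_1+\Re\sum_\xi p_\xi\,\ee^{-\ii\xi y}\qquad\hbox{with}\quad\sup|p-p_\eta|<\eta.
$$
If $\theta=1$ and the environment is arithmetic, the sum runs over finitely many positive multiples $\xi$ of $2\pi/d$. In all other cases we take it to be empty. Thus $\ee^{\ii\xi S_1}=1$ a.s. Put
$$
r(y):=h(y)-y-p_\eta(y),
$$
so that $\E r(y+S_1)-r(y)=\mathcal N(y)$ and $\limsup_{y\to+\infty}|r(y)|<\eta$. Choose $y_1>1$ with $\ee^{-\theta(y_1-1)}\le\eta$.

We have no rate of decay for $r$. The next lemma, proved in the Appendix, replaces $r$ by functions which decay exponentially and leave a strict margin.

\begin{lemma}\label{l:front}
There are Lipschitz functions $r^+$ and $r^-$ on $\R$ such that $|r^\pm-r|\le4\eta$, $|r^\pm(y)|+|(r^\pm)'(y)|\le C\ee^{-\gamma y}$, and
$$
\pm\big(r^\pm(y)-\E r^\pm(y+S_1)+\mathcal N(y)\big)\ge c\,\ee^{-\gamma y},\qquad y\ge-y_1.
$$
\end{lemma}

At the left end we use two bounded real functions $F$ and $F_0$, supplied by Lemma \ref{l:poisson}. If $\theta<1$, let $F(x):=H(x)-x^+-c_2$ and $F_0:=\sum_j\sQ^j\zeta$. Then
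\begin{equation}\label{F<}
(1-\sQ)F=\sD[z+c_2],\qquad(1-\sQ)F_0=\zeta,\qquad\limsup_{x\to+\infty}|F(x)|<\eta.
\end{equation}
If $\theta=1$, put $c_3:=-\mu(\zeta)/\mu(\sD[z])$ and solve
\begin{equation}\label{F=}
(1-\sQ)F=-k\,\sD[\tfrac12z^2+c_2z],\qquad(1-\sQ)F_0=\zeta+c_3\,\sD[z].
\end{equation}
In both cases let $\Lambda:=7+2k^2(1+\sup|F_0|)$. This constant does not depend on $\eta$.

\subsection{The barriers}

Let $\varphi(s):=k^{-1}\sin(k(1-s))$. For smooth $f$, integration by parts gives
\begin{equation}\label{green}
\int_0^1\varphi\,(f''+k^2f)\d s=\begin{cases}f(1)+f(0)&\hbox{if }\theta<1,\\ f(1)-f'(0)/k&\hbox{if }\theta=1.\end{cases}
\end{equation}
Let $R$ be a solution of
\begin{equation}\label{R}
R''+k^2R=\frac{k^2}{\theta}(\varphi-s\varphi')+\frac{m_3}{3\sigma^2}\varphi'''-2bk^2\varphi,\qquad R(1)=c_1.
\end{equation}
We have $\int_0^1\varphi^2=1/(2k^2)$, $\int_0^1s\varphi\varphi'=-1/(4k^2)$ and $\int_0^1\varphi\varphi'''=\frac12{\bf 1}_{\{\theta=1\}}$. So (\ref{b}) and (\ref{green}) yield
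$$
R(0)=c_2\quad\hbox{if }\theta<1,\qquad R'(0)=-kc_2\quad\hbox{if }\theta=1.
$$
By (\ref{green}) again, we can choose a real number $\kappa$ and a function $\rho$, neither depending on $\eta$, such that
\begin{equation}\label{rho}
\rho''+k^2\rho=-\Lambda+2\kappa k^2\varphi,\qquad\rho(1)=\Lambda,
\end{equation}
with $\rho(0)=0$ if $\theta<1$, and $\rho'(0)=c_3$ if $\theta=1$.

For each frequency $\xi$ of $p_\eta$, let $\chi_\xi$ and $\widetilde\chi_\xi$ solve $f''+k^2(1+\ii\xi)f=0$ with
$$
\chi_\xi(0)=0,\quad\chi_\xi(1)=1,\quad\widetilde\chi_\xi(1)=0,\quad
\widetilde\chi_\xi'(0)=-\chi_\xi'(0)\,\frac{\mu(\sD[z\ee^{\ii\xi z}])}{\mu(\sD[z])}.
$$
They exist because $\sin$ and $\cos$ have only real zeros. By Lemma \ref{l:poisson}(ii), there is a bounded $F_\xi$ with
\begin{equation}\label{Fxi}
(1-\sQ)F_\xi=\sD\big[\chi_\xi'(0)\,z\ee^{\ii\xi z}+\widetilde\chi_\xi'(0)\,z\big].
\end{equation}
We modify $\varphi,R,\rho,\chi_\xi,\widetilde\chi_\xi$ outside $[-1,2]$ so that they are smooth and compactly supported. With $s=z/L$, set
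\begin{align*}
B^\pm(L,z)&:=L\varphi(s)+R(s)\pm\eta\rho(s)+\Re\sum_\xi p_\xi\,\ee^{-\ii\xi L}\big(\ee^{\ii\xi z}\chi_\xi(s)+\widetilde\chi_\xi(s)\big),\\
J^\pm(L,x)&:=\epsilon_L\Big(F(x)\pm\eta F_0(x)+\Re\sum_\xi p_\xi\,\ee^{-\ii\xi L}F_\xi(x)\Big),
\end{align*}
where $\epsilon_L:=1$ if $\theta<1$ and $\epsilon_L:=1/L$ if $\theta=1$.

For a given sign and a large $n$, we write
$$
L=L_n^\pm:=\ell_n+b\mp\kappa\eta,\qquad y:=L-x,\qquad\Delta:=L^\pm_{n+1}-L^\pm_n.
$$
The barriers are
\begin{align*}
G_n^\pm(x)&:=\begin{cases}B^\pm(L,x^+)+J^\pm(L,x)+r^\pm(y)&\hbox{if }y\ge-\sqrt L,\\ h(y)\pm\eta&\hbox{if }y<-\sqrt L,\end{cases}\\
U_n^\pm(x)&:=\min\big\{1,\ (\ee^{-\theta y}G_n^\pm(x))^+\big\}.
\end{align*}

Uniformly for $|y|\le\sqrt L$, we have $B^\pm(L,x)=y+p_\eta(y)\pm\Lambda\eta+o(1)$. In the same range, $J^\pm=o(1)$ if $\theta=1$, while $|F|\le\eta$ and $F_0\ge0$ if $\theta<1$. Together with $|r^\pm-r|\le4\eta$, this gives, for large $n$,
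\begin{equation}\label{G1}
\eta\le\pm\big(G_n^\pm(x)-h(y)\big)\le2\Lambda\eta,\qquad y\le\sqrt L.
\end{equation}
Moreover, uniformly in $x$,
\begin{equation}\label{G2}
G_n^\pm(x)=L\varphi(x^+/L)+O(1)\quad\hbox{for }y\ge0,\qquad\hbox{and}\qquad|G_n^\pm(x)|\le C(1+y^+).
\end{equation}
Finally, for large $n$,
\begin{equation}\label{G3}
\inf G_n^+>0,\qquad\ee^{-\theta y}G_n^-\le1.
\end{equation}
This follows from (\ref{G1}) and (\ref{G2}), except for the first bound when $\theta<1$ and $x\le\sqrt L$. There $G_n^+=H+\eta F_0+o(1)$, and $H+\eta F_0\ge H+\eta\zeta$ is bounded away from $0$.

\begin{lemma}\label{l:linear}
For all large $n$ and all $x$ with $y\ge-y_1$,
$$
\pm\big(\ee^{-\theta\Delta}G_{n+1}^\pm(x)-\sQ G_n^\pm(x)+\mathcal N(y)\big)\ge c\,\ee^{-\gamma y}.
$$
\end{lemma}

\pf{Proof} The two formulas defining $G_n^\pm$ differ by $O(L+|y|)$ on $\{y<-\sqrt L\}$. By the last bound of Lemma \ref{l:basic}(iii), using the first formula everywhere changes $\sQ G_n^\pm(x)$ by $O(L\ee^{-\gamma\sqrt L})$. We do so. For a function $f(L,x)$, write $\mathcal Rf:=\ee^{-\theta\Delta}f(L+\Delta,\cdot)-\sQ f(L,\cdot)$. We evaluate $\mathcal R$ on the three terms in turn.

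\smallskip
{\it The sine wave.} Since $a^3/3=\sigma^2k^2/(2\theta)$,
$$
\Delta=\frac{\sigma^2k^2}{2\theta L^2}\Big(1+\frac{2(b\mp\kappa\eta)}{L}\Big)+O(L^{-4}).
$$
Let $f(L,z):=L\varphi(s)+R^\pm(s)$, with $R^\pm:=R\pm\eta\rho$. Uniformly for $s=z/L\in[0,\frac32]$, Taylor's formula gives
\begin{align*}
\ee^{-\theta\Delta}f(L+\Delta,z)-f(L,z)&=\frac{\sigma^2k^2}{2L^2}\Big[-L\varphi+\frac{\varphi-s\varphi'}{\theta}-R^\pm-2(b\mp\kappa\eta)\varphi\Big]+O(L^{-3}),\\
\sP f(L,z)-f(L,z)&=\frac{\sigma^2}{2L^2}\Big[L\varphi''+(R^\pm)''-\frac{m_3}{3\sigma^2}\varphi'''\Big]+O(L^{-3}).
\end{align*}
By $\varphi''=-k^2\varphi$, (\ref{R}) and (\ref{rho}), the first line minus the second is $\pm\sigma^2\Lambda\eta/(2L^2)+O(L^{-3})$.

For the term $\ee^{\ii\xi(z-L)}\chi_\xi(s)$, recall that $\ee^{\ii\xi S_1}=1$. The corresponding difference is
$$
-\frac{\sigma^2}{2L^2}\,\ee^{\ii\xi(z-L)}\big[\chi_\xi''+k^2(1+\ii\xi)\chi_\xi\big]+O(L^{-3})=O(L^{-3}),
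$$
and likewise for $\ee^{-\ii\xi L}\widetilde\chi_\xi(s)$. By the definition of $\sD$, we obtain
\begin{equation}\label{e1}
\mathcal R\big[B^\pm(L,x^+)\big]=\pm\frac{\sigma^2\Lambda\eta}{2L^2}-\sD[B^\pm(L,\cdot)]+O(L^{-3}).
\end{equation}

{\it The left end.} We expand $B^\pm(L,z)$ at $z=0$. If $\theta<1$, the leading part is $z+c_2$. If $\theta=1$, it is a constant, which $\sD$ annihilates, plus
$$
\frac1L\Big[-k\big(\tfrac12z^2+c_2z\big)\pm\eta c_3z+\Re\sum_\xi p_\xi\,\ee^{-\ii\xi L}\big(\chi_\xi'(0)z\ee^{\ii\xi z}+\widetilde\chi_\xi'(0)z\big)\Big].
$$
In both cases the remainder and its derivative are $O(\epsilon_LL^{-1}(1+|z|)^3)$ on $\R$. Lemma \ref{l:basic}(iii), together with (\ref{F<}), (\ref{F=}) and (\ref{Fxi}), gives
\begin{equation}\label{e2}
(1-\sQ)J^\pm-\sD[B^\pm(L,\cdot)]=\epsilon_L\big(\pm\eta+O(L^{-1})\big)\zeta(x).
\end{equation}
The quantity $\mathcal RJ^\pm-(1-\sQ)J^\pm$ is $O(L^{-3})$ if $\theta=1$. If $\theta<1$, its modulus is at most $\theta\Delta(|F|+\eta F_0)$, and $|F|\le\eta+C\zeta$ by (\ref{F<}). By the choice of $\Lambda$, in both cases
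\begin{equation}\label{e3}
\big|\mathcal RJ^\pm-(1-\sQ)J^\pm\big|\le\frac{\sigma^2\Lambda\eta}{4L^2}+CL^{-2}\zeta(x).
\end{equation}

{\it The front.} We have $(\sQ-\sP)[r^\pm(L-\cdot)](x)=O(\ee^{-cL})$ uniformly in $x$. For $x\ge L/2$, this is the first bound of Lemma \ref{l:basic}(iii). For $x\le L/2$, both terms are that small, because $|r^\pm(y)|\le C\ee^{-\gamma y}$. Hence
\begin{equation}\label{e4}
\mathcal R[r^\pm(L-x)]=r^\pm(y)-\E r^\pm(y+S_1)+O(L^{-2}\ee^{-\gamma y})+O(\ee^{-cL}).
\end{equation}

Combine (\ref{e1})--(\ref{e4}) with Lemma \ref{l:front}. For large $n$, the left-hand side in the statement is at least $c(L^{-2}+\epsilon_L\zeta(x)+\ee^{-\gamma y})$.\eop

\begin{proposition}\label{p:comp}
There are integers $n_0,n_1$ such that $U^-_{n+n_0}\le u_n\le U^+_{n+n_1}$ for all large $n$.
\end{proposition}

\pf{Proof} We first show that, for all large $n$,
\begin{equation}\label{subsuper}
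\pm\big(U_{n+1}^\pm-\Phi\sK_0U_n^\pm\big)\ge0\qquad\hbox{on }\R.
\end{equation}
If $y<-y_1$, then (\ref{G1}) and the choice of $y_1$ give $U^+_{n+1}(x)=1$ and $U^-_{n+1}(x)=0$, so (\ref{subsuper}) holds.

Let $y\ge-y_1$. As $\Phi\sK_0U_n^\pm$ takes its values in $[0,1]$, it suffices to prove that $\pm(\ee^{-\theta\Delta}G^\pm_{n+1}-\ee^{\theta y}\Phi\sK_0U_n^\pm)\ge0$. By Lemma \ref{l:linear}, this reduces to
\begin{equation}\label{need}
\pm\big(\ee^{\theta y}\Phi\sK_0U_n^\pm-\sQ G_n^\pm+\mathcal N(y)\big)\le c\,\ee^{-\gamma y},
\end{equation}
with the constant $c$ of that lemma.

By (\ref{G3}), $\ee^{\theta y}U_n^+\le G_n^+$ and $\ee^{\theta y}U_n^-\ge G_n^-$. So Lemma \ref{l:basic}(ii) and (\ref{G2}) bound the left-hand side of (\ref{need}) by $C\ee^{-\delta y}$ for $y\ge0$. This proves (\ref{need}) for $y\ge y_2$, where $y_2$ does not depend on $n$.

Now let $-y_1\le y\le y_2$. Put $h_L(x):=h(y)$ and $g:=G_n^\pm-h_L$. The function $\ee^{-\theta y}h_L$ is $[0,1]$-valued and fixed by $\Phi$, and $|\ee^{\theta y}U_n^\pm-h_L|\le|g|$. By Lemma \ref{l:basic}(i) and (iii), uniformly in this range,
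$$
\big|\ee^{\theta y}\Phi\sK_0U_n^\pm-h_L\big|\le\sQ|g|+\sP|\sK h_L-h_L|=\sQ|g|+o(1).
$$
By (\ref{G1}) and (\ref{G2}), $0\le|g|\mp g\le C(y-\frac12\sqrt L)^+$ on $\R$. By Lemma \ref{l:basic}(iii), $\sQ$ maps the last function to $o(1)$ in our range, and $\sQ h_L=h_L+\mathcal N(y)+o(1)$. Therefore
$$
\sQ|g|=\pm\big(\sQ G_n^\pm-h_L-\mathcal N(y)\big)+o(1),
$$
and the left-hand side of (\ref{need}) is at most $o(1)$. Thus (\ref{subsuper}) holds for all $n\ge n_0$, say.

It remains to start the induction. Clearly $U^-_{n_0}\le1=u_0$. By (\ref{G3}), $U^+_{n_0}(x)\ge\min\{1,c\,\ee^{\theta x}\}$. On the other hand $u_m(x)\le\ee^{\theta x}\,\E(C_m^\theta)$, and
$$
\E(C_m^\theta)\le\E\Big[\Big(\frac{C_{m-1}}{1+C_{m-1}}\Big)^\theta\Big]\to0,
$$
by subadditivity, $\psi(\theta)=0$ and recurrence. So $u_m\le U^+_{n_0}$ for some $m$. We conclude by (\ref{rec}), (\ref{subsuper}) and monotonicity.\eop

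\subsection{End of the proof}

Note that $\ell_{n+j}-\ell_n\to0$ for fixed $j$. Applying Proposition \ref{p:comp} with a single value of $\eta$, and using (\ref{G1}) and (\ref{G2}), we find $y_0$ such that, for all large $n$,
\begin{equation}\label{bounds}
u_n(\ell_n-y)\le C(1+y^+)\,\ee^{-\theta y}\quad(y\in\R),\qquad u_n(\ell_n-y_0)\ge c.
\end{equation}
The first bound shows that $\ee^{\ell_n}C_n$ is tight. The second gives $\P\{C_n\ge c\,\ee^{-\ell_n}\}\ge c$, which we amplify as in McDiarmid \cite{McD}. Let $Z_m$ be the size of generation $m$, and $V_m^*:=\max_{|v|\le m}V(v)$. For $|v|=m$, keeping only the path to $v$ and the subtree of $v$ gives
$$
1/C_n\le1/C_{n+m}\le\ee^{V_m^*}\big(m+1/C_n^{(v)}\big).
$$
Hence, for all large $n$ and all $m\le\ee^{\ell_n}$,
\begin{equation}\label{amplify}
\P\big\{C_n<c\,\ee^{-\ell_n-V_m^*}\,\big|\,\mathscr F_m\big\}\le(1-c)^{Z_m}.
\end{equation}
Since $Z_m\to\infty$ on survival, $\log C_n+\ell_n$ is tight under $\P^*$.

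Assume now that $\theta=1$ or that the environment is non-arithmetic, so that $\eta$ is arbitrary. Since $\kappa$ and $\Lambda$ do not depend on $\eta$, Proposition \ref{p:comp} and (\ref{G1}) give, on letting $n\to\infty$ and then $\eta\to0$,
\begin{equation}\label{conv}
u_n(\ell_n+b+x)\to1-\E\exp(-\ee^{\theta x}D),
\end{equation}
locally uniformly in $x$. Fix $m$. All subtrees are recurrent, so the recursion for $C_n$ gives $C_n=(1+o(1))\sum_{|v|=m}\ee^{-V(v)}C^{(v)}_{n-m}$ a.s. By (\ref{conv}),
$$
\E\big[\exp(-\lambda\ee^{\ell_n+b}C_n)\,\big|\,\mathscr F_m\big]\to\prod_{|v|=m}\E\big[\exp(-\lambda^\theta\ee^{-\theta V(v)}D^{(v)})\,\big|\,\mathscr F_m\big]=\E\big[\ee^{-\lambda^\theta D}\,\big|\,\mathscr F_m\big].
$$
This proves (\ref{stable}) for $\mathscr F_m$-measurable $f$, and by approximation in $L^1$ for all bounded $f$. If $\theta=1$, it implies that $(\ee^{\ell_n+b}C_n,D)$ converges in law to $(D,D)$, which gives convergence in probability.

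Finally, for $\theta=1$, we have $\E(C_n)=\lim_{x\to-\infty}\ee^{-x}u_n(x)$. By (\ref{G2}), $\ee^{-x}U_n^\pm(x)=\ee^{-L}(\frac2\pi L+O(1))$ for $x\le0$. Proposition \ref{p:comp}, with $\eta\to0$, yields the asymptotics of $\E(C_n)$.\eop

\section{Proofs of Theorems \ref{t:1} and \ref{t:2}}\label{s:4}

Let $\mathcal L_n$ be the number of returns to $\varnothing$ by time $n$, and set
$$
\lambda_n:=\frac{\sigma^2}{4D\omega_0}\,\frac{n}{\log n}\quad\hbox{if }\theta=1,\qquad\lambda_n:=\frac{n}{2Y\omega_0}\quad\hbox{if }\theta<1.
$$
Then $\mathcal L_n/\lambda_n\to1$ in $\p^*$-probability. For $\theta=1$, this is Proposition 2.4 of Hu and Shi \cite{HS16}, proved under (\ref{H1}) and (\ref{H2}). For $\theta<1$ it is the ergodic theorem, since the root has stationary probability $1/(2Y\omega_0)$.

Let $I_m$ be the number of returns to $\varnothing$ before generation $m$ is reached. We have $P_\omega\{I_m\ge i\}=(1-\varrho_m)^i$ and
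$$
\{\mathcal L_n<I_m\}\subset\{M_n<m\}\subset\{\mathcal L_n\le I_m\}.
$$
For any sequence $t_n\to\infty$, take $m:=\lfloor(t_n/a)^3\rfloor+1$, so that $\ell_m=t_n+o(1)$. Since $\varrho_m=\omega_0C_m\to0$, we obtain
\begin{equation}\label{quenched}
P_\omega\{aM_n^{1/3}\le t_n\}-\exp(-\lambda_n\omega_0C_m)\to0\qquad\hbox{in $\P^*$-probability.}
\end{equation}

If $\theta=1$, choose $t_n:=\log n-\log\log n+t$. By Theorem \ref{t:4}(i),
$$
\lambda_n\omega_0C_m=\frac{\sigma^2}{4}\,\ee^{-b-t+o(1)}\,\frac{\ee^{\ell_m+b}C_m}{D}\to\frac{\sigma^2}{4}\,\ee^{-b-t}
$$
in $\P^*$-probability. This proves Theorem \ref{t:1}; the expansion of $M_n$ follows by taking cubes.

If $\theta<1$, choose $t_n:=\log n+t$. Then $\lambda_n\omega_0C_m=\ee^{-t+o(1)}\,\ee^{\ell_m}C_m/(2Y)$, and tightness follows from (\ref{quenched}) and Theorem \ref{t:4}. In the non-arithmetic case, (\ref{stable}) shows that, under $\P^*$, $(\ee^{\ell_m+b}C_m,Y)$ converges in law to $(D^{1/\theta}\mathscr S,Y)$, where $\mathscr S$ is independent of the environment and has Laplace transform $\ee^{-\lambda^\theta}$. Hence
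$$
\p^*\{aM_n^{1/3}-\log n\le t\}\to\E^*\exp\big(-D\,(2Y)^{-\theta}\,\ee^{-\theta(t+b)}\big),
$$
which proves Theorem \ref{t:2}.\eop

\section{Proof of Theorem \ref{t:3}}\label{s:5}

Let $T_i$ be the time of the $i$-th return to $\varnothing$. We first count time in excursions, and put
$$
\widehat\Xi_i:=\frac{aM_{T_i}^{1/3}-\log i}{\log\log i}.
$$

\begin{lemma}\label{l:exc}
$\p^*$-a.s., $\liminf\widehat\Xi_i=0$ and $1\le\limsup\widehat\Xi_i\le1/\theta$.
\end{lemma}

\pf{Proof} We have $\p\{M_{T_i}\ge m\}\le\E\min\{1,iC_m\}\le2u_m(\log i)$. By (\ref{bounds}), for large $i$ and $t\ge0$,
$$
\p\{aM_{T_i}^{1/3}>\log i+t\}\le C(1+t)\,\ee^{-\theta t}.
$$
So $(\widehat\Xi_i)^+\to0$ in probability, and $\liminf\widehat\Xi_i\le0$ a.s. Taking $i=2^j$ and $t=(\theta^{-1}+\varepsilon)\log j$, the Borel--Cantelli lemma and monotonicity give $\limsup\widehat\Xi_i\le1/\theta$.

For the lower bounds, apply (\ref{amplify}) with $n=\lceil(j/a)^3\rceil$ and $m=\lfloor\sqrt{\log j}\rfloor$. On survival $Z_m$ grows exponentially, so $Z_m\ge(\log j)^2$ for large $j$. Also $V_m^*=O(m)$ a.s., because $\psi(-\delta_0/2)<\infty$. By the Borel--Cantelli lemma in $j$ and the monotonicity of $C_n$,
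$$
\varrho_n\ge\ee^{-\ell_n}\,\ell_n^{-o(1)},\qquad\hbox{$\P^*$-a.s.}
$$
Fix such an environment and $\varepsilon\in(0,1)$. Then $P_\omega\{\widehat\Xi_i<-\varepsilon\}\le\exp(-(\log i)^{\varepsilon-o(1)})$. This is summable along $i=2^j$, so $\liminf\widehat\Xi_i\ge0$. The height $m$ of the $i$-th excursion satisfies $\ell_m\ge\log i+(1-\varepsilon)\log\log i$ with probability at least $i^{-1}(\log i)^{-1+\varepsilon-o(1)}$. These events are independent and the series diverges, so $\limsup\widehat\Xi_i\ge1$.\eop

\begin{lemma}\label{l:time}
If $\theta=1$, then $T_i=i(\log i)^{1+o(1)}$, $\p^*$-a.s.
\end{lemma}

\pf{Proof} For $v\ne\varnothing$, let $\overline V(v):=\max_{1\le j\le|v|}V(v_j)$, and let $\mathfrak r(v):=\sum_{j=1}^{|v|}\ee^{V(v_j)}$ be the resistance between $\varnothing$ and $v$. Let $N_v$ be the number of steps from the parent of $v$ to $v$ in the first excursion. By the usual network identities, $E_\omega N_v=\omega_0\ee^{-V(v)}$ and $P_\omega\{N_v\ge1\}=\omega_0/\mathfrak r(v)$. Given $N_v\ge1$, the variable $N_v$ is geometric, so $E_\omega(N_v^2)\le2\,\ee^{-2V(v)}\mathfrak r(v)$. Fix a small $\varepsilon>0$.

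\smallskip
{\it Lower bound.} By (\ref{mto}) and the exponential tails of $S_1$, the expectation of
$$
\sum_{|v|=j}V(v)^+\,\ee^{-V(v)}\,{\bf 1}_{\{\overline V(v)>j^{1/2+\varepsilon}\}}
$$
is summable in $j$. So the definition of $D$ gives, almost surely,
$$
\sum_{|v|=j}\ee^{-V(v)}\,{\bf 1}_{\{\overline V(v)\le j^{1/2+\varepsilon}\}}\ge(D-o(1))\,j^{-1/2-\varepsilon}.
$$
Let $m:=\lfloor(\log i)^{2-4\varepsilon}\rfloor$, and let $\Sigma$ be the sum of $N_v$ over the vertices with $1\le|v|\le m$ and $\overline V(v)\le m^{1/2+\varepsilon}$. On survival, $E_\omega\Sigma\ge c(\omega)\,m^{1/2-\varepsilon}$ for large $i$. For these vertices $\mathfrak r(v)\le i^{o(1)}$, so $E_\omega(\Sigma^2)\le i^{o(1)}(E_\omega\Sigma)^2$ by Minkowski's inequality. Since $T_i$ is at least a sum of $i$ independent copies of $\Sigma$, Chebyshev's inequality gives
$$
P_\omega\{T_i\le\tfrac12\,i\,E_\omega\Sigma\}\le i^{-1+o(1)}.
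$$
Summing along $i=2^j$ and letting $\varepsilon\to0$, we get $T_i\ge i(\log i)^{1-o(1)}$.

\smallskip
{\it Upper bound.} We use a stopping line similar to that of \cite{HS16}. For $t\ge\ee$, let $\mathscr L$ be the set of vertices which are the first on their ancestral line to satisfy $\overline V(v)-V(v)\ge\log t$. Let $\mathscr B$ be the set of vertices with no strict ancestor in $\mathscr L$. An excursion visits a given $v\in\mathscr L$ with probability at most $\ee^{-\overline V(v)}\le\ee^{-V(v)}/t$. Therefore
$$
E_\omega\min\{T_1,t\}\le2\sum_{v\in\mathscr B}\ee^{-V(v)}+\sum_{v\in\mathscr L}\ee^{-V(v)}\le3\sum_{v\in\mathscr B}\ee^{-V(v)}.
$$
Fix $\beta>0$. By (\ref{mto}), the expectation of the last sum on the event $\{\inf V\ge-\beta\}$ is at most $1+\E\Theta$. Here $\Theta$ is the first $j\ge1$ such that $S_j<-\beta$ or $\max_{1\le l\le j}S_l-S_j\ge\log t$.

The walk $S$ leaves $[-\beta,\log t]$ in mean time $O(\log t)$, and does so through the top with probability $O(1/\log t)$. From there, a descent of size $\log t$ takes mean time $O((\log t)^2)$. So $\E\Theta=O(\log t)$. An integration by parts now shows that
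$$
\int_\ee^\infty\frac{P_\omega\{T_1>t\}}{(\log t)^{1+\varepsilon}}\d t
$$
has finite expectation on $\{\inf V\ge-\beta\}$. As $\beta$ is arbitrary, $\sum_iP_\omega\{T_1>i(\log i)^{1+\varepsilon}\}<\infty$ a.s.

Feller's theorem \cite{Fe} states that, for i.i.d.\ positive variables $\tau_i$ with infinite mean and a sequence $a_i$ such that $a_i/i$ increases, $\sum_iP\{\tau_1>a_i\}<\infty$ implies $\tau_1+\dots+\tau_i=o(a_i)$ a.s. Hence $T_i=o(i(\log i)^{1+\varepsilon})$.\eop

For $T_i\le n\le T_{i+1}$ we have $M_{T_i}\le M_n\le M_{T_{i+1}}$. For such $n$, $\log n=\log i+(1+o(1))\log\log i$ if $\theta=1$, by Lemma \ref{l:time}, and $\log n=\log i+O(1)$ if $\theta<1$, by positive recurrence. Theorem \ref{t:3} now follows from Lemma \ref{l:exc}.\eop

\appendix
\section{Appendix. Proofs of Lemmas \ref{l:limit}, \ref{l:poisson} and \ref{l:front}}

\pf{Proof of Lemma \ref{l:limit}} Let $z\ge\alpha\ge0$, and let $\tau$ be the first time that $z+S_j<\alpha$. Applying (\ref{zeta}) to the bounded function $\zeta(\cdot-\alpha+z_0)$ gives $\E\sum_{j<\tau}\ee^{-\gamma(z+S_j)}\le C\ee^{-\gamma\alpha}$. Since $S_1$ has exponential tails, the overshoot $O:=\alpha-z-S_\tau$ is bounded in $L^2$, uniformly in $z$ and $\alpha$.

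Apply optional stopping to $f(z+S_j)$ at the exit time from $[\alpha,\alpha']$, and let $\alpha'\to\infty$. The walk is centred, so the expectation of the exit position on the event of exit through the top stays bounded. As $f(z)=o(z)$, this event contributes nothing in the limit. Thus
$$
f(z)=\E f(\alpha-O)+O(\ee^{-\gamma\alpha}),\qquad\hbox{uniformly in }z\ge\alpha.
$$
In the non-arithmetic case, $O$ converges in law as $z\to\infty$, by the renewal theorem for ladder heights. So $\limsup f-\liminf f\le C\ee^{-\gamma\alpha}$ for every $\alpha$, and $f$ converges.

In the arithmetic case, take $z=\alpha+jd$. The law of $O$ then depends only on $j$, and it converges as $j\to\infty$. So $\E f(\alpha-O)$ converges, locally uniformly in $\alpha$. It follows that $f(\cdot+jd)$ is a Cauchy sequence in $C[0,d]$, and its limit defines $p$.\eop

\pf{Proof of Lemma \ref{l:poisson}} If $\theta<1$, put $\widehat\sQ:=\sQ$. By Jensen's inequality $\sK1<1$; moreover $\sK1$ is continuous and tends to $0$ at $-\infty$.

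If $\theta=1$, we split the kernel as in Nummelin \cite{N}. The event that $\Gamma_x$ has exactly one term gives $\sK(x,\cdot)\ge\exp(-\ee^x)\,\nu$, where $\nu(g):=\int_0^\infty g(\log t)\,t\,\ee^{-t}\d t$. Put $\varsigma(x):=\E\exp(-\ee^{x-S_1})$ and $\widehat\sQ g:=\sQ g-\nu(g)\,\varsigma$.

In both cases $0\le\widehat\sQ\le\sQ$, and $1-\widehat\sQ1$ is bounded away from $0$ on every half-line $(-\infty,x_0]$. By (\ref{zeta}) and Lemma \ref{l:basic}(iii), $(1-\widehat\sQ)(1-\zeta)\ge c\,\zeta$ on $[x_0,\infty)$ if $x_0$ is large. Hence $(1-\widehat\sQ)(C-\zeta)\ge c\,\zeta$ on $\R$ for a large constant $C$. So $\mathsf Gf:=\sum_{j\ge0}\widehat\sQ^jf$ converges and is bounded, for every $f\in\mathscr E$.

(i) Let
$$
H_0(x):=\frac{\theta\,\ee^{-\theta x}}{\Gamma(1-\theta)}\int_0^1\big(1-\exp(-t\ee^x)\big)\,t^{-1-\theta}\log(1/t)\d t.
$$
The substitution $s=t\ee^x$ shows that $H_0(x)-x^+$ is a constant plus an element of $\mathscr E$. So $(\sQ-1)H_0\in\mathscr E$, by Lemma \ref{l:basic}(iii). Therefore $\sQ^jH_0$ converges to $H:=H_0+\mathsf G(\sQ-1)H_0$, and $\sQ H=H$.

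As a function of $\lambda=\ee^x$, each $\ee^{\theta x}\sQ^jH_0(x)$ is a mixture of the functions $1-\ee^{-t\lambda}$, because $\sK_0$ replaces $t$ by $t/(1+t)$ and the linear part of $\Phi$ replaces $t$ by $tA_i$. So $\ee^{\theta x}H(x)$ is non-negative, non-decreasing and concave in $\lambda$, whence $|H'|\le H$. Lemma \ref{l:basic}(iii) now gives $(\sP-1)H=(\sP-\sQ)H=O(\ee^{-\delta x})$ for $x\ge0$. We conclude by applying Lemma \ref{l:limit} to $H(x)-x$.

(ii) Put $\mu(f):=\nu(\mathsf Gf)$. Then $(1-\sQ)\mathsf Gf=f-\mu(f)\,\varsigma$, which gives the bounded solution when $\mu(f)=0$. The function $g(x):=x^++\mathsf G\sD[z](x)$ satisfies $(1-\sQ)g=-\mu(\sD[z])\,\varsigma$.

Suppose that $\mu(\sD[z])\le0$, and put $\widetilde g:=g-\inf g$. Then $\widetilde g\ge\sQ\widetilde g\ge\nu(\widetilde g)\,\varsigma$. Since $\widetilde g\to\infty$ at $+\infty$, we have $\nu(\widetilde g)>0$. Since $\varsigma$ is positive and decreasing, it follows that $\inf\widetilde g>0$, a contradiction.\eop

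\pf{Proof of Lemma \ref{l:front}} Let $\overline r:=\max\{-\eta,\min\{r,\eta\}\}$, which coincides with $r$ near $+\infty$. For a large parameter $y_3$, put
$$
q^\pm(y):=\min\big\{\eta y^+/y_3,\ 3\eta\mp\overline r(y)\big\},\qquad
r^\pm(y):=r(y)\pm\big(q^\pm(y)-3\eta-\eta\,\zeta(y+y_1+z_0)\big).
$$
Since $0\le q^\pm\le4\eta$, we have $|r^\pm-r|\le4\eta$. For $y\ge4y_3$, we have $r^\pm(y)=\mp\eta\,\zeta(y+y_1+z_0)$. This gives the Lipschitz property and the exponential bounds.

By (\ref{zeta}), for $y\ge-y_1$,
$$
\pm\big(r^\pm(y)-\E r^\pm(y+S_1)+\mathcal N(y)\big)\ge q^\pm(y)-\E q^\pm(y+S_1)+c\,\ee^{-\gamma y},
$$
where $c$ does not depend on $y_3$. Let $f$ be whichever of the two functions attains the minimum defining $q^\pm$ at the point $y$. Then $q^\pm(y)-\E q^\pm(y+S_1)\ge f(y)-\E f(y+S_1)$.

For the first function, this is at least $-Cy_3^{-1}\ee^{-\delta|y|}$. The second function can attain the minimum only if $y\ge2y_3$. It then gives at least
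$$
-\mathcal N(y)-\E|r-\overline r|(y+S_1)\ge-C\ee^{-\delta y}\ge-C\ee^{-2\gamma y_3}\,\ee^{-\gamma y}.
$$
These constants $C$ do not depend on $y_3$. For $y_3$ large, both lower bounds exceed $-\frac c2\,\ee^{-\gamma y}$.\eop

\end{document}
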